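\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hyperbolic subalgebras of Kac-Moody algebras]{Hyperbolic subalgebras of arbitrary Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson and Tumarkin proved that a simplicial subgroup of the Weyl group of a hyperbolic Kac-Moody algebra is isomorphic to the Weyl group of a regular subalgebra, once the lengths of the roots are suitably chosen. We prove this for every Kac-Moody algebra, symmetrizable or not, and show that the subgroup itself can be realized, with exactly three exceptional Coxeter diagrams. We also determine the irreducible Weyl groups in which every reflection subgroup comes from a regular subalgebra.
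\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

A subalgebra of a Kac-Moody algebra $\g$ is called {\it regular} if it is generated by the root spaces $\g^{\pm\alpha}$, where $\alpha$ runs over some set of roots. The notion goes back to Dynkin~\cite{Dyn}. The Weyl group of a regular subalgebra is a reflection subgroup of the Weyl group of $\g$. In the opposite direction there is an obstacle: the roots of a reflection subgroup need not be closed under addition, as the short roots of $B_2$ show. Closedness depends on the lengths of the roots, and these are not determined by the Weyl group. One may therefore try to remove the obstacle by passing to another algebra with the same Weyl group.

For maximal subsystems of finite root systems it is enough to pass to the dual system, see~\cite{DL}, and the same holds for reduced affine reflection systems~\cite{Ha}. For hyperbolic algebras the problem has been studied for {\it simplicial} subgroups, that is, for reflection groups of hyperbolic simplices of finite volume. Tumarkin~\cite{T} treated subgroups of maximal rank. Felikson and Tumarkin~\cite[Theorem~8.1]{FT} then proved that if $H$ is any simplicial subgroup of the Weyl group $G$ of a hyperbolic algebra, some algebra with Weyl group $G$ has a regular subalgebra whose Weyl group is isomorphic to $H$. Their proof uses the tables of all such pairs $(H,G)$, and they asked what happens for reflection subgroups in other indefinite algebras~\cite[Question~8.4]{FT}. Later papers study regular subalgebras of a fixed symmetrizable algebra: their conjugacy classes~\cite{CRRRV}, their root systems~\cite{HKV}, and their possible Cartan matrices~\cite{RRV}. We know of no extension of~\cite[Theorem~8.1]{FT} beyond hyperbolic algebras.

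Our main result, Theorem~\ref{main}, removes all hypotheses on the ambient algebra: {\it the theorem of Felikson and Tumarkin holds for the Weyl group of an arbitrary generalized Cartan matrix.} In the symmetrizable case four explicit symmetrizable algebras are enough for all simplicial subgroups. Moreover, {\it the subgroup $H$ itself is realized, and not just a copy of it, unless its diagram is one of the three in Fig.~\ref{three}.} All three exceptions occur in the hyperbolic group $[3,3,3,4,3]$. The proof uses neither the tables of subgroups nor the list of Coxeter simplices.

We then examine the remaining hypothesis, that $H$ is simplicial. For a fixed algebra, \cite[Question~8.4]{FT} reduces to a theorem of Morita (Proposition~\ref{fixed}). When the algebra may vary, Theorem~\ref{all} shows that {\it all reflection subgroups of an irreducible Weyl group are realized if and only if its Coxeter diagram has no labels $4$ and $6$, or it is one of $B_2$, $G_2$, $B_3$, $\widetilde C_2$, $\widetilde G_2$.} For hyperbolic groups the answer stays the same if a subgroup may be replaced by an isometric copy (Theorem~\ref{isometric}). Example~\ref{index18} gives a subgroup of finite index that is not realized even as an abstract group.

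Section~\ref{prelim} fixes the notation. In Section~\ref{corners} we express regularity in terms of the dihedral angles of the subgroup which are bisected by mirrors of $G$. Each such angle imposes a condition on the lengths of the roots, and in Section~\ref{lengths} we choose the lengths when no two conditions are in conflict. The conflicts are classified in Section~\ref{conflicts} and removed in Section~\ref{change}. The main theorem is assembled in Section~\ref{subalgebras}, and Section~\ref{beyond} deals with general reflection subgroups.

\section{Preliminaries}
\label{prelim}

Our references are~\cite{Kac,MP} for Kac-Moody algebras and~\cite{BB,Hum,Vin} for reflection groups.

\subsection{Weyl groups and companion matrices}
Let $A=(A_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not necessarily symmetrizable. Let $\g(A)$ be its Kac-Moody algebra and $\Delta$ its root system, with $\pair{\alpha_j}{\alpha_i^\vee}=A_{ij}$. The Weyl group $G$ is always considered together with its Coxeter generators $r_i$. An edge $ij$ of the diagram is {\it simple}, {\it double} or {\it triple} if $A_{ij}A_{ji}=1,2,3$, that is, if $r_ir_j$ has order $3,4,6$. Only double and triple edges are called {\it multiple}. The end $i$ of a multiple edge is {\it long} if $A_{ij}=-1$, and {\it short} otherwise.

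A generalized Cartan matrix $A'$ is a {\it companion} of $A$ if $A'_{ij}A'_{ji}=A_{ij}A_{ji}$ for all $i,j$. Companions have the same Weyl group. In choosing a companion we may orient all multiple edges independently. A connected diagram of finite or affine type is a tree or a cycle of simple edges. Hence all companions of a matrix of finite or affine type are symmetrizable and again of finite or affine type, respectively.

Let $V$ be the real space with basis $v_i$, $i\in I$, and the form
$$(v_i,v_i)=2,\qquad (v_i,v_j)=-\sqrt{A_{ij}A_{ji}}\quad (i\ne j).$$
The group $G$ acts on $V$ by reflections. Put $\Phi=G\{v_i\mid i\in I\}$. The map $wv_i\mapsto w\alpha_i$ is an equivariant bijection from $\Phi$ to the set of real roots, and it preserves positivity. This holds for every Cartan matrix with Weyl group $G$. We write $a,b,c$ for elements of $\Phi$ and $\alpha,\beta,\gamma$ for the corresponding real roots.

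For $J\subset I$ we have the submatrix $A_J$, the parabolic subgroup $G_J$, and its set of roots $\Phi_J$, which consists of all roots supported in $J$. If $A_J$ is symmetrizable, we may identify $\alpha$ with $|\alpha|a/\sqrt2$ for $a\in\Phi_J$. We will use three standard facts.

\begin{itemize}
\item[(F1)] The numbers $(a,b)$, $\pair{\alpha}{\beta^\vee}$, $\pair{\beta}{\alpha^\vee}$ have the same sign.
\item[(F2)] A finite subgroup of $G$ is conjugate into a finite $G_J$. If it is generated by $k$ reflections, one can take $|J|\le k$.
\item[(F3)] If $|(a,b)|<2$, then $r_a$ and $r_b$ generate a finite group, and therefore $(a,b)^2\in\{0,1,2,3\}$.
\end{itemize}

\subsection{Reflection subgroups}
For a reflection subgroup $H\subset G$ put $\Phi_H=\{a\in\Phi\mid r_a\in H\}$. Let $\Pi_H$ be the set of positive $a\in\Phi_H$ such that $r_a$ permutes the other positive roots of $\Phi_H$. By theorems of Deodhar~\cite{Deo} and Dyer~\cite{Dy}, the reflections in $\Pi_H$ are Coxeter generators of $H$, and any generating set of reflections meets every conjugacy class of reflections of $H$. In view of (F3), Dyer's criterion takes the following form: {\it a set of positive roots equals $\Pi_H$ for some $H$ if and only if its pairwise products are non-positive.}

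The {\it rank}, the {\it Gram matrix} and the {\it diagram} $\Sigma(H)$ of $H$ are those of $\Pi_H$. Subdiagrams are always induced.

\begin{lemma}
\label{local}
Let $\Theta\subset\Pi_H$ be a finite set whose Cartan matrix $(\pair{\beta}{\alpha^\vee})_{a,b\in\Theta}$ is of finite type, or is indecomposable of affine type. Then $w\Theta\subset\Phi_J$ for some $w\in G$ and $J\subset I$, where $A_J$ is of finite type, or indecomposable of affine type, respectively.
\end{lemma}

\begin{proof}
The finite case follows from (F2). In the affine case (cf.~\cite[Proposition~5.7]{Kac}) there is a positive integral combination $\delta$ of the roots $\beta$, $b\in\Theta$, such that $\pair{\delta}{\beta^\vee}=0$ and $\beta+\Z\delta\subset\Delta$ for all $b\in\Theta$. It follows that for every $w\in G$ the coefficients of $w\delta$ do not take both signs. Also, $w\delta$ is not a multiple of a simple root, since $\alpha_i$-strings are finite. A simple reflection changes only one coefficient, so all vectors $w\delta$ are positive.

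Moving $\Theta$ by $G$, we may assume that $\delta$ has minimal height in its orbit. Then $\pair{\delta}{\alpha_i^\vee}\le0$ for all $i$. Hence the roots of $\Theta$ are supported in $\{i\mid\pair{\delta}{\alpha_i^\vee}=0\}$, and, as $\Theta$ is connected, in one connected component $J$ of this set. The matrix $A_J$ kills the non-zero non-negative vector $\delta$, so it is affine by~\cite[Theorem~4.3]{Kac}.
\end{proof}

\subsection{Simplicial subgroups}
We call a reflection subgroup $H$ of finite rank $n\ge3$ {\it simplicial} if its Cartan matrix is indecomposable of indefinite type, while all its proper indecomposable principal submatrices are of finite or affine type. By Lemma~\ref{local}, we then have $\pair{\alpha}{\beta^\vee}\pair{\beta}{\alpha^\vee}=(a,b)^2$ for all $a,b\in\Pi_H$ and all companions of $A$. Thus the notion does not depend on the companion, the span $U$ of $\Pi_H$ is Lorentzian, and $\Pi_H$ defines a simplex of finite volume in the corresponding space $\HH^{n-1}$. For hyperbolic $A$ we recover the simplicial subgroups of~\cite{FT}; for rank two see Remark~\ref{rank2}.

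Adding a neighbor to a connected affine diagram makes it indefinite. Consequently:
\begin{itemize}
\item[(S)] a proper subdiagram of $\Sigma(H)$ is either of finite type, or connected and affine with exactly $n-1$ vertices.
\end{itemize}

\begin{lemma}
\label{copy}
Let $H$ be simplicial, let $\Pi'\subset\Phi\cap U$ have the same Gram matrix as $\Pi_H$, and let $H'$ be generated by the reflections in $\Pi'$. Then $\Pi_{H'}=\pm h\Pi'$ for some $h\in H'$.
\end{lemma}

\begin{proof}
The height function on $U$ has the form $u\mapsto-(x,u)$ with $x\in U$. Since $(x,a)<0$ for $a\in\Pi_H$, the vector $x$ represents a point of $\HH^{n-1}$. It lies on no mirror of $H'$, so it is interior to an $H'$-translate of the simplex defined by $\Pi'$. The outward normals $\pm h\Pi'$ of this translate are positive roots with non-positive products.
\end{proof}

\section{From subalgebras to corners}
\label{corners}

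The {\it Weyl group} of a regular subalgebra $\h$ is generated by the reflections in the real roots $\alpha$ with $\g^\alpha\subset\h$. We say that $H$ is {\it $A$-regular} if it is the Weyl group of a regular subalgebra of $\g(A)$. For hyperbolic algebras, the link between regularity and dihedral angles cut by mirrors appears in~\cite[Lemma~1]{T} and~\cite[Lemma~2.4]{FT}. We need an exact form of it.

A {\it corner} of $H$ is a two-element subset of $\Pi_H$. A pair of roots $\{a,a'\}$ with $(a,a')\le0$ is {\it bisected} if $a'=r_ca$ for some $c\in\Phi$. We choose the sign of the {\it bisector} $c$ so that $(a,c)>0$. Then $p=\pair{\alpha}{\gamma^\vee}$ and $q=\pair{\gamma}{\alpha^\vee}$ are positive integers, and
\begin{equation}
\label{pq}
\alpha-\alpha'=p\gamma,\qquad pq=2-\pair{\alpha'}{\alpha^\vee}\ge2.
\end{equation}
Transposing $A$ interchanges $p$ and $q$. In a symmetrizable system we have $|\alpha|=|\alpha'|$, $pq=2-(a,a')$ and $|\gamma|^2=(q/p)|\alpha|^2$. A corner is {\it short} for $A$ if it is bisected and $p=1$.

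\begin{lemma}
\label{short}
A corner $\{a,a'\}$ is short if and only if $\alpha-\alpha'\in\Delta$.
\end{lemma}

\begin{proof}
One implication is~\eqref{pq}. Let $\gamma=\alpha-\alpha'$ be a root. By symmetry we may assume that it is positive. The root $r_\alpha\gamma=-\alpha-r_\alpha\alpha'$ is negative, so $\gamma$ is real. We have $\pair{\gamma}{\alpha^\vee}>0>\pair{\gamma}{\alpha'^\vee}$, so (F1) gives $\pair{\alpha}{\gamma^\vee}\ge1$ and $\pair{\alpha'}{\gamma^\vee}\le-1$. These two numbers differ by $\pair{\gamma}{\gamma^\vee}=2$. Hence $\pair{\alpha}{\gamma^\vee}=1$ and $r_\gamma\alpha=\alpha'$.
\end{proof}

By Lemma~\ref{short}, the next statement is the usual criterion in terms of $\pi$-systems, see~\cite{N,FN,CRRRV,HKV}. We include a proof because $A$ need not be symmetrizable.

\begin{prop}
\label{criterion}
A reflection subgroup is $A$-regular if and only if it has no short corners.
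\end{prop}

\begin{proof}
Let $H$ be the Weyl group of $\h$. The set of real roots of $\h$ is $H$-invariant, so it corresponds to the whole of $\Phi_H$. Suppose that a corner is short, with $\gamma=\alpha-\alpha'$ positive. Then $\g^\gamma=[\g^\alpha,\g^{-\alpha'}]\subset\h$. Since $r_\alpha\gamma$ is negative, this contradicts the definition of $\Pi_H$.

Conversely, suppose that there are no short corners. Let $\h$ be generated by non-zero vectors $e_\alpha\in\g^\alpha$, $f_\alpha\in\g^{-\alpha}$, $a\in\Pi_H$. Its Weyl group contains $H$. We have $[f_\alpha,e_\beta]=0$ for $\alpha\ne\beta$, so the positive part $\n$ of $\h$ is generated by the $e_\alpha$. For fixed $\alpha$ we have $\n=\C e_\alpha+\n_\alpha$, where $\n_\alpha$ is generated by all $(\operatorname{ad}e_\alpha)^ke_\beta$ with $\beta\ne\alpha$, $k\ge0$. The subalgebra $\n_\alpha$ is stable under $\operatorname{ad}e_\alpha$ and $\operatorname{ad}f_\alpha$. Therefore $r_\alpha$ permutes the positive roots of $\h$ other than $\alpha$.

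A positive real root $\gamma$ of $\h$ is a sum of roots $\alpha$ with $a\in\Pi_H$. For one of them $\pair{\alpha}{\gamma^\vee}>0$. By (F1), either $\gamma=\alpha$, or $r_\alpha\gamma$ is a positive real root of $\h$ of smaller height. By induction, $r_\gamma\in H$.
\end{proof}

If $A$ is symmetrizable and $H$ is simplicial, the subalgebra just constructed is isomorphic to the hyperbolic Kac-Moody algebra defined by the Cartan matrix of $H$, see~\cite[Theorem~3.6]{N} or~\cite[Proposition~2.6]{CRRRV}.

\begin{remark}
\label{rank2}
By~\eqref{pq}, no corner is short for both $A$ and $A^t$. In particular, every subgroup of rank two is $A$-regular or $A^t$-regular.
\end{remark}

From now on $N$ stands for $2$ or $3$. An {\it $N$-pair} is a bisected pair with $(a,a')=2-N$; its bisector is $c=(a-a')/\sqrt N$. An {\it $N$-corner} is a corner which is an $N$-pair. For a bisected pair we have $\pair{\alpha'}{\alpha^\vee}=\pair{\alpha}{\alpha'^\vee}$. So a bisected corner whose reflections generate a finite group is a $2$-corner or a $3$-corner.

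Let $x,y$ be roots with $(x,y)=-\sqrt N$. Their reflections generate a group of order $8$ or $12$. By (F2), some element of $G$ takes $x$ to $v_i$ and $y$ to $v_j$, where $ij$ is a multiple edge. Applying this to $x=a$, $y=-c$, we say that the $N$-pair $\{a,a'\}$ has {\it type} $(i,j)$. For such a pair $p=-A_{ji}$. Thus {\it a corner of type $(i,j)$ is short exactly when $i$ is the short end of the edge $ij$.}

The equality $p=-A_{ji}$ holds for all companions, and multiple edges can be oriented independently. Hence the type is unique. If the pair lies in $\Phi_J$, then so does its bisector, and the type can be computed in $G_J$.

Pairs of types $(i,j)$ and $(j,i)$ are called {\it opposite}. For example, if $(x,y)=-\sqrt N$, then any $G$-translates of the pairs
\begin{equation}
\label{opp}
\{x,r_yx\}\qquad\text{and}\qquad\{y,r_xy\}
\end{equation}
are opposite. Proposition~\ref{criterion} now gives the following.

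\begin{cor}
\label{opposite}
If $H$ has two opposite corners, it is not $A'$-regular for any Cartan matrix $A'$ with Weyl group $G$. If $H$ has no opposite corners and every corner generates a finite group, then $H$ is $A'$-regular for some companion $A'$ of $A$.
\end{cor}

Bisected pairs are strongly restricted by (F3).

\begin{lemma}
\label{integral}
Let $\{a,a'\}$ and $\{b,b'\}$ be $N$-pairs.

{\rm 1)} If $z\in\Phi$ and both $(z,a)$, $(z,a')$ lie in the interval $(-2,0]$, then these products are equal, or they are $0$ and $-\sqrt N$ in some order.

{\rm 2)} If all four products between $\{a,a'\}$ and $\{b,b'\}$ lie in $\{0,-\sqrt N\}$, then the pairs are joined by an even number of edges. For $N=3$ these cannot be just two disjoint edges.
\end{lemma}

\begin{proof}
Let $c,c'$ be the bisectors. In 1) both products lie in $\{0,-1,-\sqrt2,-\sqrt3\}$, and $|(z,c)|<2$. By (F3), the square of their difference is an integer divisible by $N$. This leaves only the stated cases.

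In 2) we have $(c,c')=k/\sqrt N$, where $k$ is the number of edges among $ab',a'b$ minus the number of edges among $ab,a'b'$. Since $|k|\le2$, (F3) shows that $N$ divides $k$.
\end{proof}

\section{Choosing the lengths of roots}
\label{lengths}

\subsection{Four symmetrizable companions}
Let $A$ be symmetrizable. Fix positive integers $\ell_i$ with $\ell_iA_{ij}=\ell_jA_{ji}$. They serve as the squared lengths of the simple roots, and we put $\ell(wv_i)=\ell_i$. For $d\in\{1,2,3,6\}$ let $\ell^{(d)}(a)$ be the square-free part of $d\,\ell(a)$. Define $A^{(d)}$ by $A^{(d)}_{ii}=2$ and
$$A^{(d)}_{ij}=-\sqrt{A_{ij}A_{ji}\,\ell^{(d)}(v_j)/\ell^{(d)}(v_i)}\qquad(i\ne j).$$
Since $A_{ij}A_{ji}\ell_j/\ell_i=A_{ij}^2$, the number under the root is a rational square. Its denominator is square-free, so it is the square of an integer. Thus $A^{(d)}$ is a symmetrizable companion of $A$ with squared root lengths $\ell^{(d)}$.

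The {\it parity} of an $N$-corner $\{a,a'\}$ is the parity of the exponent of the prime $N$ in $\ell(a)=\ell(a')$.

\begin{lemma}
\label{four}
Let $A$ be symmetrizable, and let $H$ be a reflection subgroup with $(a,a')\ge-2$ for all corners. Suppose that for each $N$ all $N$-corners of $H$ have the same parity. Then $H$ is $A^{(d)}$-regular for some $d\in\{1,2,3,6\}$.
\end{lemma}

\begin{proof}
Choose $d$ so that, for each $N$, the number $\ell^{(d)}(a)$ is divisible by $N$ on all $N$-corners. The bisector of a short corner would satisfy $\ell^{(d)}(c)=q\,\ell^{(d)}(a)$, where $q=N$ for an $N$-corner and $q=4$ otherwise. This number is not square-free, so there are no short corners.
\end{proof}

\subsection{Subgroups without conflicts}
Let $A$ be arbitrary again. Two $N$-corners, with the same $N$, are {\it in conflict} if they are opposite, or if $A$ is symmetrizable and their parities differ.

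\begin{lemma}
\label{triangle}
A simplicial subgroup of rank three has at most one $N$-corner for each $N$. In particular, it has no conflicts.
\end{lemma}

\begin{proof}
With two $2$-corners the diagram would be disconnected. Suppose that $\{a,a'\}$ and $\{z,a'\}$ are $3$-corners. The diagram is indefinite, so $t=-(z,a)$ is $\sqrt2$, $\sqrt3$ or $2$. For the bisector $c$ of $\{a,a'\}$ we get $0<(z,c)^2=(t-1)^2/3<1$, contrary to (F3).
\end{proof}

\begin{prop}
\label{noconflict}
A simplicial subgroup $H$ without conflicts is $A'$-regular for some companion $A'$. If $A$ is symmetrizable, one can take $A'=A^{(d)}$ for some $d$.
\end{prop}

\begin{proof}
The symmetrizable case is Lemma~\ref{four}. If the rank is at least four, all corners generate finite groups by (S), and Corollary~\ref{opposite} applies.

Let the rank be three. Put $A'_{ij}=A'_{ji}=-2$ whenever $A_{ij}A_{ji}=4$, and orient the triple edges so that the $3$-corner, if there is one, is not short. It remains to orient the double edges. A $2$-corner is short for one half of the orientations.

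Consider a bisected corner with $(a,a')=-2$. By Lemma~\ref{local} we can move it, together with its bisector, into $\Phi_J$ with $J$ affine. It is short if and only if $|\gamma|^2=4|\alpha|^2$ for the matrix $A'_J$. By our choice of entries, this ratio of lengths can occur only if $J$ has two double edges and they point in the same direction. The two such matrices $A'_J$ are transposes of each other. By Remark~\ref{rank2}, the corner is therefore short for at most one quarter of the orientations.

The excluded fractions add up to less than $1$, unless there is a $2$-corner $\{a,a'\}$ and the third root satisfies $(z,a)=(z,a')=-2$. In that case the reflection in the bisector of $\{a,a'\}$ fixes $z$ and interchanges the other two corners. They then exclude the same orientations, and at least one quarter of the orientations remains.
\end{proof}

\section{Classification of conflicts}
\label{conflicts}

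Figure~\ref{three} shows three diagrams. The diagram $\Sigma_1$ is a square $a,b,a',b'$ of double edges. The other two contain the chain $b,a,z,a',b'$ with double end edges and simple middle edges. In $\Sigma_2$ the sixth vertex $y$ is joined to $z$, and in $\Sigma_3$ it is joined to $b$ and $b'$, by simple edges. We call $\{a,a'\}$ and $\{b,b'\}$ the {\it marked pairs}. The set of marked pairs is invariant under the symmetries of each diagram.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.85,v/.style={circle,fill,inner sep=1.8pt},dd/.style={double,double distance=1.8pt}]
\node[v,label=above:{$a$}] (a1) at (0,1.2) {};
\node[v,label=above:{$b$}] (b1) at (1.2,1.2) {};
\node[v,label=below:{$a'$}] (c1) at (1.2,0) {};
\node[v,label=below:{$b'$}] (d1) at (0,0) {};
\draw[dd] (a1)--(b1); \draw[dd] (b1)--(c1); \draw[dd] (c1)--(d1); \draw[dd] (d1)--(a1);
\node at (.6,-1.3) {$\Sigma_1$};

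\node[v,label=below:{$b$}] (b2) at (3,0) {};
\node[v,label=below:{$a$}] (a2) at (4,0) {};
\node[v,label=below:{$z$}] (z2) at (5,0) {};
\node[v,label=below:{$a'$}] (c2) at (6,0) {};
\node[v,label=below:{$b'$}] (d2) at (7,0) {};
\node[v,label=above:{$y$}] (y2) at (5,1.2) {};
\draw[dd] (b2)--(a2); \draw[dd] (c2)--(d2); \draw (a2)--(z2)--(c2); \draw (z2)--(y2);
\node at (5,-1.3) {$\Sigma_2$};

\node[v,label=left:{$z$}] (z3) at (9,.6) {};
\node[v,label=above:{$a$}] (a3) at (9.8,1.2) {};
\node[v,label=above:{$b$}] (b3) at (11,1.2) {};
\node[v,label=right:{$y$}] (y3) at (11.8,.6) {};
\node[v,label=below:{$b'$}] (d3) at (11,0) {};
\node[v,label=below:{$a'$}] (c3) at (9.8,0) {};
\draw[dd] (a3)--(b3); \draw[dd] (c3)--(d3); \draw (a3)--(z3)--(c3); \draw (b3)--(y3)--(d3);
\node at (10.4,-1.3) {$\Sigma_3$};
\end{tikzpicture}
\caption{The three exceptional diagrams.}
\label{three}
\end{center}
\end{figure}

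Throughout this section $H$ is simplicial of rank $n$, and $\{a,a'\}$, $\{b,b'\}$ are $N$-corners in conflict, with bisectors $c,c'$. By Lemma~\ref{triangle}, $n\ge4$. By (S), no two triple edges of $\Sigma(H)$ share a vertex.

\begin{lemma}
\label{path}
No proper subdiagram of $\Sigma(H)$ contains both corners together with a path of simple edges, possibly of length zero, from one to the other. In particular, the corners are disjoint.
\end{lemma}

\begin{proof}
Suppose that there is such a subdiagram. By (S) and Lemma~\ref{local} we can move it into $\Phi_J$ with $A_J$ symmetrizable. The roots $a,a',b,b'$ are then $G_J$-conjugate. So the parities agree, if they are defined. The corners are not opposite either, since the two ends of a multiple edge of $J$ have different lengths.
\end{proof}

\begin{lemma}
\label{no3}
The case $N=3$ is impossible.
\end{lemma}

\begin{proof}
Some third vertex $z$ is joined to $a$ or $a'$. By Lemma~\ref{integral}, the connected subdiagram $\{a,a',z\}$ is a cycle or has a triple edge. It is not of finite type, so $n=4$. If all edges between the corners were triple, there would be one edge or two disjoint edges, which Lemma~\ref{integral} forbids. So one of them is not triple. Part 1) of that lemma, applied to both corners, shows that all four edges are present and of the same kind. By (S) they are simple. Thus $\Sigma(H)$ is a complete graph of simple edges. Its four roots are conjugate, so the conflict must come from opposite types. Let $\{a,a'\}$ have type $(i,j)$ and $\{b,b'\}$ have type $(j,i)$.

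By Lemma~\ref{local} we may assume that $a,a',b\in\Phi_J$ with $J$ affine. As $J$ contains the triple edge $ij$, it is a diagram $\{i,j,k\}$ of type $\widetilde G_2$. Acting by $G_J$, we may also assume that $a=v_i$ and $c=-v_j$. The bisector $c'$ is orthogonal to $a$ and $a'$, hence to $v_i$ and $v_j$.

Let $L\subset I\setminus\{i,j\}$ consist of the vertices joined to neither $i$ nor $j$. We claim that every positive root $u$ orthogonal to $v_i,v_j$ lies in $\Phi_L$. Choose $m$ with $(u,v_m)>0$. If $m\notin L$, the diagram $\{i,j,m\}$ is connected and not of finite type. Then some combination $x$ of $v_i,v_j,v_m$ with positive coefficients satisfies $(x,v_l)\le0$ for all $l\in I$. This gives $(x,u)\le0$, whereas $(x,u)>0$ by the choice of $m$. So $m\in L$. Either $u=v_m$, or $r_mu$ is a positive root orthogonal to $v_i,v_j$ whose height is smaller by at least $1$. The claim follows by induction, and hence $c'\in\Phi_L$.

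Take a companion in which $i$ is the short end of $ij$, and then reverse this one edge. For the corner $\{b,b'\}$ the number $p=\pair{\beta}{\gamma'^\vee}$ drops from $3$ to $1$. On the other hand, let $t$ be the coefficient of $v_k$ in $b$. Measuring lengths in $J$, where $|\beta|=|\alpha_i|$, we have
$$\pair{\beta}{\gamma'^\vee}=t\,\frac{|\alpha_i|}{|\alpha_k|}\,\pair{\alpha_k}{\gamma'^\vee}.$$
The last factor depends only on the submatrix indexed by $L\cup\{k\}$, which has not changed. The ratio $|\alpha_i|/|\alpha_k|$ does not decrease when $i$ becomes the long end. So $p$ cannot drop, a contradiction.
\end{proof}

\begin{prop}
\label{classification}
The diagram $\Sigma(H)$ is one of $\Sigma_1,\Sigma_2,\Sigma_3$, and the corners in conflict are its marked pairs.
\end{prop}

\begin{proof}
By Lemma~\ref{no3}, $N=2$. If some edge between the corners is simple or triple, then by Lemma~\ref{integral} all four edges are present and of that kind. They cannot be triple. If they are simple, they form an affine, hence proper, subdiagram $\widetilde A_3$, contrary to Lemma~\ref{path}. So all edges between the corners are double, and by Lemma~\ref{integral} their number is even.

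Four edges form the indefinite diagram $\Sigma_1$, which must then be all of $\Sigma(H)$. Exactly two edges with a common vertex form $\widetilde C_2$; then $n=4$ and the fourth vertex is isolated, which is impossible. In the remaining cases the four roots form a diagram $2B_2$ or $4A_1$, so $n\ge5$. By (S), all subdiagrams with three vertices are then of finite type. Thus $\Sigma(H)$ has no triple edges, no triangles, and no two adjacent double edges.

\smallskip
\noindent{\bf Case $2B_2$.} Let the double edges be $ab$ and $a'b'$. Any other vertex is joined to these four by simple edges only. By Lemma~\ref{integral} and the absence of triangles, its set of neighbors among them is empty, or $\{a,a'\}$, or $\{b,b'\}$. By connectedness and symmetry we may assume that some vertex $z$ is joined to $a$ and $a'$. The chain $b,a,z,a',b'$ is $\widetilde C_4$. Hence $n=6$, and all subdiagrams with four vertices are of finite type.

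In particular, there is no cycle of length four. So the last vertex $y$ is joined either to $b,b'$ only, or to $z$ only. The first possibility gives $\Sigma_3$. In the second one the edge $yz$ is simple, since otherwise $y,z,a,b$ form $\widetilde C_3$. This gives $\Sigma_2$.

\smallskip
\noindent{\bf Case $4A_1$.} After renaming, let $a,z_1,\dots,z_k,b$ be a shortest path between the corners, $k\ge1$. Among its vertices, $a'$ can be joined only to $z_1$, and $b'$ only to $z_k$. By Lemma~\ref{integral}, if $az_1$ is simple then $a'z_1$ is a simple edge too, and if $az_1$ is double then $a'$ is not joined to $z_1$. The same holds at the other end.

If both end edges are double, the path is not of finite type and omits the two vertices $a',b'$, contrary to (S). Suppose that $az_1$ is simple and $z_kb$ is double. The path together with $a'$ has a branch point and a double edge, so it is not of finite type. By (S) it omits only $b'$, which is then isolated. This is impossible, and so is the symmetric situation.

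Hence both end edges are simple. If the path has a double edge, then $\{a,a',z_1,\dots,z_k\}$ is not of finite type and omits $b,b'$, contrary to (S). Otherwise the path and the corners form an affine, hence proper, subdiagram $\widetilde D_{k+3}$, contrary to Lemma~\ref{path}. So this case does not occur.
\end{proof}

\section{Changing the embedding}
\label{change}

The bisectors of two conflicting corners supply enough additional roots to build another copy of the subgroup.

\begin{prop}
\label{replace}
For every simplicial subgroup $H\subset G$ there is a simplicial subgroup $H'\subset G$ without conflicts such that $\Pi_{H'}$ has the same span and the same Gram matrix as $\Pi_H$.
\end{prop}

\begin{proof}
We may assume that $H$ has a conflict, so that $\Sigma(H)$ is in Fig.~\ref{three} and both marked pairs are bisected. By Lemma~\ref{copy} and Proposition~\ref{classification}, it is enough to find roots in $U$ with the same Gram matrix for which one marked pair is not bisected. By Lemma~\ref{integral}, two orthogonal pairs joined only by an odd number of double edges cannot both be bisected. We use this in each case.

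\smallskip
\noindent{\bf Diagram $\Sigma_1$.} The roots $x_1=c$, $x_2=a'$, $x_3=b'$, $x_4=c'$ form a chain of three double edges. So $\{x_1,x_3\}$ and $\{x_2,x_4\}$ are not both bisected. Reversing the chain if necessary, assume that $\{x_2,x_4\}$ is not. The two pairs
$$\{x_3,\ r_{x_2}x_3\}=\{x_3,\ x_3+\sqrt2x_2\},\qquad r_{x_1}\{x_2,x_4\}=\{x_2+\sqrt2x_1,\ x_4\}$$
consist of orthogonal roots, and all four products between them equal $-\sqrt2$. They form $\Sigma_1$, and the second pair is not bisected.

\smallskip
For the other two diagrams we write roots up to positive factors, as vectors of square $1$ or $2$. In a suitable orthonormal basis of the span $\R^4$ of the marked pairs,
\begin{equation}
\label{coord}
a=e_1-e_2,\quad b=e_2,\quad a'=e_3-e_4,\quad b'=e_4,\quad z=\xi-e_1-e_3,
\end{equation}
where $\xi$ is an isotropic vector orthogonal to $\R^4$. The bisectors are $\frac12(e_1-e_2-e_3+e_4)$ and $e_2-e_4$. Together with $a,b,a',b'$ they generate the root system
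$$R=\{\pm e_i\pm e_j\ (i\neq j),\ \ \pm e_i,\ \ \tfrac12(\pm e_1\pm e_2\pm e_3\pm e_4)\}$$
of type $F_4$. Applying its Weyl group to $z$, we see that $\xi+\lambda$ is a root for every long $\lambda\in R$.

\smallskip
\noindent{\bf Diagram $\Sigma_2$.} The root $y$, taken of square $2$, is orthogonal to $\R^4$, and $(y,\xi)=-1$. Put $\eta=r_y\xi=\xi+y$. Then $\eta$ is isotropic, $(\xi,\eta)=-1$, and $\eta+\lambda$ is a root for every long $\lambda\in R$. The roots
\begin{gather*}
y_*=e_1,\qquad z_*=-\tfrac12(e_1+e_2+e_3+e_4),\qquad a_*=e_2,\qquad a'_*=e_3,\\
b_*=\xi-e_2+e_4,\qquad b'_*=\eta-e_3+e_4
\end{gather*}
form $\Sigma_2$. The pair $\{e_1,e_2\}$ is bisected by $e_1-e_2$ and is joined to $\{b_*,b'_*\}$ by exactly one double edge. Hence the marked pair $\{b_*,b'_*\}$ is not bisected.

\smallskip
\noindent{\bf Diagram $\Sigma_3$.} Here $y=\eta-\frac12(e_1+e_2+e_3+e_4)$, where $\eta$ is isotropic and orthogonal to $\R^4$. From $(y,z)=0$ we get $(\xi,\eta)=-1$. The vector $\eta+\sigma$ is a root for every short $\sigma\in R$. The roots
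\begin{gather*}
x_1=\xi-e_1-e_2,\qquad x_2=e_2-e_3,\qquad x_3=e_3-e_4,\\
x_4=e_4,\qquad x_5=\tfrac12(e_1-e_2-e_3-e_4),\qquad x_6=\eta-e_1
\end{gather*}
form a chain in which $x_3x_4$ is double and the other edges are simple. So $\{x_1,x_3\}$ and $\{x_4,x_6\}$ are not both bisected.

The root system generated by this chain contains $R$, and hence also $r_{x_6}e_1=2\eta-e_1$. The roots $x_1,\dots,x_5,2\eta-e_1$ form $\Sigma_3$, with $\{x_1,x_3\}$ as a marked pair. The isometry of $U$ which reverses the chain of normalized roots preserves the root system generated by the chain. It therefore produces a second copy of $\Sigma_3$ in $\Phi$, with $\{x_4,x_6\}$ as a marked pair. One of the two copies is as required.
\end{proof}

\section{Subalgebras for simplicial subgroups}
\label{subalgebras}

We write $[m_1,\dots,m_k]$ for the Coxeter group whose diagram is a chain with labels $m_1,\dots,m_k$.

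\begin{theorem}
\label{main}
Let $A$ be any generalized Cartan matrix, and let $H$ be a simplicial subgroup of its Weyl group $G$.

{\rm 1)} There are a companion $A'$ of $A$ and a regular subalgebra $\h\subset\g(A')$ whose Weyl group $H'$ has the same Gram matrix as $H$, with $\Pi_{H'}$ and $\Pi_H$ spanning the same subspace. If $A$ is symmetrizable, one can take $A'$ among the four symmetrizable matrices $A^{(1)},A^{(2)},A^{(3)},A^{(6)}$, and $\h$ to be a hyperbolic Kac-Moody algebra.

{\rm 2)} If $\Sigma(H)$ is not one of $\Sigma_1,\Sigma_2,\Sigma_3$, then part {\rm 1)} holds with $H'=H$.

{\rm 3)} The group $[3,3,3,4,3]$ has simplicial subgroups with diagrams $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$ which are not $A'$-regular for any Cartan matrix $A'$ with this Weyl group.
\end{theorem}

\begin{proof}
Part 1) follows from Propositions~\ref{replace} and~\ref{noconflict}, and part 2) from Propositions~\ref{classification} and~\ref{noconflict}.

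For part 3), let $R\subset\R^4$ be as above, and let $\xi,\eta$ be isotropic vectors orthogonal to $\R^4$ with $(\xi,\eta)=-1$. The vectors
$$\eta-\xi,\quad \xi-e_1-e_2,\quad e_2-e_3,\quad e_3-e_4,\quad e_4,\quad \tfrac12(e_1-e_2-e_3-e_4)$$
are simple roots for a Cartan matrix $A$ with Weyl group $[3,3,3,4,3]$. The only other Cartan matrix with this Weyl group is $A^t$. The real roots of $A$ include $R$, $\xi+R$ and $\eta+R$.

The roots~\eqref{coord} form $\Sigma_2$ together with $y=\eta-\xi$, and they form $\Sigma_3$ together with $y=\eta-\frac12(e_1+e_2+e_3+e_4)$. The diagram $\Sigma_1$ is formed by $e_1$, $e_2$ and the two roots
$$r_{\xi-e_1-e_2}(\eta\pm e_3+e_4)=\xi+\eta-e_1-e_2\pm e_3+e_4.$$
All these roots are positive, so each of the three sets equals $\Pi_H$ for some $H$. In each case the difference of one marked pair is a long root of $R$, and the difference of the other is twice a short root of $R$. The first corner is short for $A$, and the second is short for $A^t$.
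\end{proof}

\begin{remark}
Since $V=U\oplus U^\perp$, the groups $H$ and $H'$ are conjugate by an isometry of $V$. For hyperbolic $A$, part 1) thus contains~\cite[Theorem~8.1]{FT}. Two of the subgroups in part 3) have the same rank as $G$. So the embedding must be allowed to change even in the maximal rank case considered in~\cite{T}.
\end{remark}

\section{Beyond simplicial subgroups}
\label{beyond}

\subsection{A fixed algebra}
The following proposition answers~\cite[Question~8.4]{FT} as stated. Given Proposition~\ref{criterion}, it is a reformulation of Morita's theorem on root strings with more than two real roots~\cite{Mo}. We give a short direct proof.

\begin{prop}
\label{fixed}
All reflection subgroups of $G$ are $A$-regular if and only if there are no $i,j$ with $A_{ij}=-1$ and $A_{ji}\le-2$.
\end{prop}

\begin{proof}
Given such $i,j$, the roots $\alpha_j$ and $\alpha_i+\alpha_j$ form a short corner of the group they generate.

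Suppose that there are no such $i,j$, but some subgroup has a short corner. Then $\pair{\alpha'}{\gamma^\vee}=-1$ and $\pair{\gamma}{\alpha'^\vee}\le-2$. Moving $\gamma$ to a simple root, we find a real root $\beta$ and an index $i$ with $\pair{\beta}{\alpha_i^\vee}=-1$ and $\pair{\alpha_i}{\beta^\vee}\le-2$. Replacing $\beta$ by $-r_i\beta$ if necessary, we make it positive. Among all such pairs choose one with $\beta$ of minimal height. By assumption $\beta$ is not simple. Choose $j$ with $m=\pair{\beta}{\alpha_j^\vee}>0$.

If $A_{ij}=0$, the pair $(r_j\beta,\alpha_i)$ contradicts minimality. If $A_{ij}=A_{ji}=-1$, so does the pair $r_ir_j(\beta,\alpha_i)=(\beta-m\alpha_j-(m-1)\alpha_i,\ \alpha_j)$. Hence $A_{ij},A_{ji}\le-2$. Then $\alpha_i^\vee+\alpha_j^\vee$ is non-positive on all simple roots and takes the value $m-1\ge0$ on $\beta$. So it vanishes on the support of $\beta$. This support is connected and properly contains $\{j\}$. It must therefore be $\{i,j\}$, with $A_{ij}=A_{ji}=-2$. But then $\pair{\beta}{\alpha_i^\vee}$ is even, a contradiction.
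\end{proof}

\subsection{Varying the algebra}

\begin{theorem}
\label{all}
Let $G$ be the Weyl group of an indecomposable generalized Cartan matrix. The following conditions are equivalent.

{\rm 1)} Every reflection subgroup $H\subset G$ is $A$-regular for some Cartan matrix $A$ with Weyl group $G$, which may depend on $H$.

{\rm 2)} The diagram of $G$ has no multiple edges, or $G$ is of type $B_2$, $G_2$, $B_3$, $\widetilde C_2$ or $\widetilde G_2$.
\end{theorem}

\begin{proof}
If there are no multiple edges, take $A$ symmetric and apply Proposition~\ref{fixed}. For the five listed groups we use Lemma~\ref{four}. Two $N$-corners with a common root have the same parity. Disjoint corners exist only if $G$ is affine and the chamber of $H$ is a rectangle. If such corners are $N$-corners, then $N=2$ and $G$ is of type $\widetilde C_2$. In this group the roots of parallel or orthogonal mirrors have squared lengths in ratio $1$ or $4^{\pm1}$, so the parities agree again.

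Now suppose that 2) fails. By Corollary~\ref{opposite}, it is enough to find four positive roots with non-positive products which form two opposite pairs.

If $G$ is finite or affine, it contains a reflection subgroup of type $B_4$ or $\widetilde B_3$. In the standard coordinates for $B_4$ and $B_3^{(1)}$, take the pair $\{e_1-e_2,e_1+e_2\}$ together with $\{e_3,e_4\}$ or $\{e_3,\delta-e_1\}$, respectively. Both pairs are bisected and their lengths differ. The subgroup has only one double edge, so they are translates of the pairs~\eqref{opp} for that edge.

Let $G$ be of indefinite type, and let $ij$ be a multiple edge. Put $D=G_{\{i,j\}}$, and let $\pi$ be the orthogonal projection of $V$ onto the Euclidean plane spanned by $v_i,v_j$. We construct a root whose projection is far from all mirrors of $D$.

There is a positive combination $x$ of the $v_l$ with $(x,v_l)<0$ for all $l$. Every positive root $u$ has $(u,x)<0$, so $(u,v_l)\le-1$ for some $l$, by (F3). Hence the heights in the orbit $Gv_i$ are unbounded, and so are the numbers $(wv_i,x)$. It follows that $(v_i,w^{-1}v_l)$ is unbounded for some $l$. In particular, some root $u$ has $|\pi u|^2>2$.

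The longest element $w_0\in D$ acts on the plane as $-1$, so
\begin{equation}
\label{stretch}
\pi(r_uw_0u)=(2|\pi u|^2-3)\,\pi u.
\end{equation}
Iterating, we get roots $u$ with $\pi u=Mv$, where $v$ is a fixed unit vector and $M$ is arbitrarily large. If $v$ lies on a mirror of $D$, choose $g\in D$ with $gv\ne\pm v$. Then
$$\pi(r_ugu)=M(gv+tv),\qquad t=M^2\bigl(1-(v,gv)\bigr)-2.$$
For large $M$ this vector has square greater than $2$ and lies on no mirror of $D$, and we start the iteration~\eqref{stretch} again from the root $r_ugu$. In either case we obtain roots whose projections are arbitrarily far from the mirrors. Changing the sign and acting by $D$, we find a positive root $u$ with $(u,v_i)<-2$ and $(u,v_j)<-2$.

For $k,l\in\{i,j\}$ the root $r_uv_l$ is positive, and
$$(v_k,r_uv_l)=(v_k,v_l)-(u,v_k)(u,v_l)<-2.$$
Therefore the opposite pairs
\begin{equation}
\label{far}
\{v_i,\ r_jv_i\}\qquad\text{and}\qquad r_u\{v_j,\ r_iv_j\}
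\end{equation}
consist of positive roots, and all products between the two pairs are less than $-2$.
\end{proof}

\subsection{Varying the embedding}
For non-simplicial subgroups the obstruction can survive every change of embedding that keeps the Gram matrix.

\begin{theorem}
\label{isometric}
Let $G$ be the Weyl group of a symmetrizable hyperbolic matrix of rank $n\ge3$ with a multiple edge. Then $G$ has a reflection subgroup $H$ of finite rank such that no reflection subgroup with the same Gram matrix is $A'$-regular for any Cartan matrix $A'$ with Weyl group $G$.
\end{theorem}

\begin{proof}
The vectors $\sqrt{\ell(a)}\,a$, $a\in\Phi$, span an integral lattice $Q\subset V$. The group $G$ has finite covolume in $\HH^{n-1}$, so it has finite index in $O(Q)$. Each positive root determines a closed disc in $\partial\HH^{n-1}$, on the side of its mirror away from the fundamental chamber. Two discs are disjoint exactly when the product of the roots is less than $-2$.

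Start with the set $\Theta$ of the four roots~\eqref{far}. The union of their discs is disconnected, so it leaves an open set uncovered. Let $\Gamma\subset G$ have finite index, and let $b\in\Phi$. The group $\Gamma$ contains a loxodromic element whose attracting point lies in any prescribed open set and whose repelling point is off the mirror of $b$. So we can always add to $\Theta$ a positive root from $\pm\Gamma b$ whose disc is small, disjoint from the previous ones, and close to any chosen uncovered point. We first use this to make $\Theta$ span $V$. Its diagram is connected.

Consider the isometries $\phi$ of $V$ with $\phi\Theta\subset\Phi$. The integral lattice $\phi^{-1}Q$ contains the spanning set $\{\sqrt{\ell(\phi a)}\,a\mid a\in\Theta\}$, for which there are finitely many possibilities. So there are finitely many lattices $\phi^{-1}Q$, and these isometries form finitely many cosets $G\phi_1,\dots,G\phi_s$. The numbers $t_a=\sqrt{\ell(\phi a)/\ell(a)}$ satisfy $t_at_b\in\Q$ whenever $a,b\in\Theta$ and $(a,b)\ne0$. By connectedness they are rational multiples of each other. Hence $\phi^{-1}Q$ is commensurable with a multiple of $Q$, and $\Gamma_m=G\cap\phi_m^{-1}G\phi_m$ has finite index in $G$.

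For each $m$ with $\phi_m\Phi\not\subset\Phi$, choose a root $b$ with $\phi_mb\notin\Phi$. All roots in $\pm\Gamma_mb$ have the same property, and we add one of them to $\Theta$ as above. The resulting set equals $\Pi_H$ for some $H$.

If $H'$ has the same Gram matrix as $H$, then $\Pi_{H'}=\phi\Pi_H$ for an isometry $\phi$, and by construction $\phi\Phi\subset\Phi$. The images of the pairs~\eqref{far} are then $G$-translates of the pairs~\eqref{opp} with $x=\phi v_i$, $y=\phi v_j$. So $H'$ has opposite corners, and Corollary~\ref{opposite} applies.
\end{proof}

Finally, a simplex cannot be replaced by a polytope of finite volume in Theorem~\ref{main}, even if one asks only for an isomorphism of abstract groups.

\begin{example}
\label{index18}
Let $G=[3,4,3,4]$, acting on $\HH^4$, and let $F$ be the subgroup of type $F_4$ generated by the first four reflections. Killing the fifth generator defines a retraction $G\to F$ whose kernel is generated by reflections. Let $K\subset F$ be a reflection subgroup of type $2B_2$, and let $H$ be its preimage. Then $H$ is a reflection subgroup of index $1152/64=18$. The group $K$ fixes exactly one point of $\HH^4$, and the stabilizer of this point in $H$ is $H\cap F=K$. So $K$ is a maximal finite subgroup of $H$.

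Let $H'\subset G$ be a reflection subgroup abstractly isomorphic to $H$. It has a maximal finite subgroup of order $64$, which up to conjugacy is generated by the reflections in a subset $\Theta\subset\Pi_{H'}$. The only finite standard parabolic subgroup of $G$ with order divisible by $64$ is $F$. So $\Theta$ can be moved into the root system $F_4$. Having rank at most four and a group of order $64$, it is of type $2B_2$. For any choice of the Cartan matrix, $\Theta$ therefore contains two orthogonal short roots of $F_4$, and their difference is a root. Hence $H'$ is never regular.
\end{example}

The results of this section do not give a classification up to abstract isomorphism, and we leave it open.

\begin{question}
For which Weyl groups $G$ is every reflection subgroup isomorphic, as an abstract Coxeter group, to the Weyl group of a regular subalgebra of some Kac-Moody algebra with Weyl group $G$?
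\end{question}

\end{document}
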